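\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cL}{\mathscr L}
\newcommand{\cS}{\mathscr S}
\newcommand{\cV}{\mathscr V}
\newcommand{\ee}{\mathbf e}
\newcommand{\GL}{\operatorname{GL}}
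\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2em}

\title[Lang--Trotter for Drinfeld modules]{The Lang--Trotter conjecture for Drinfeld modules over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\phi_T=T+g_1\tau+\cdots+g_r\tau^r$ be a Drinfeld module whose coefficients are polynomials in $\F_q[T]$ of degree at most $h$. The Lang--Trotter conjecture predicts that about $q^{(1-1/r)d}/d$ primes of degree $d$ have a prescribed Frobenius trace. For fixed $r,h\geq3$, we prove an asymptotic formula of this size in the large finite field limit, for almost all $\phi$. A single set of Drinfeld modules works for all traces allowed by the Hasse bound and all degrees $d\geq r^2$ with $d\not\equiv0,1\pmod r$. In every rank $r\geq2$ we also prove the upper bound $q^{(1-1/r+\varepsilon)d}$ as soon as $q$ exceeds a fixed power of $hd$. This bound holds whenever the $g_i$ are coprime and $\phi$ has a prime of reduction of rank $r-1$. In rank $2$ and odd characteristic, the same bound holds for a prescribed Frobenius field.
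\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
Open image theorems describe how Frobenius elements are distributed modulo a fixed ideal. The conjecture of Lang and Trotter \cite{LT} asserts that this description remains accurate at the finest possible scale. For a non-CM elliptic curve over $\Q$, it predicts that the number of primes up to $x$ with a given Frobenius trace is asymptotic to $C\sqrt x/\log x$, where $C$ is computed from the adelic Galois image.

Let $q$ be a prime power, and put $A=\F_q[T]$ and $F=\F_q(T)$. We consider Drinfeld modules of rank $r\geq2$ given by
\begin{equation}\label{eq:family}
 \phi_T=T+g_1\tau+\cdots+g_r\tau^r,\qquad g_i\in A,\quad g_r\neq0.
\end{equation}
Their Galois images are well understood. In the absence of complex multiplication, the adelic image is open in $\GL_r(\widehat A)$ by a theorem of Pink and R\"utsche \cite{PR}. For odd $q$ it contains $\SL_r(\widehat A)$ for almost all $\phi$. This is due to Zywina \cite{ZywinaAverage} for $r=2$ and to Ray \cite{Ray} for $r\geq3$. It is then natural to ask for the corresponding Lang--Trotter law.

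For a prime $\mathfrak p\nmid g_r$, let $a_{\mathfrak p}\in A$ be the trace of Frobenius. It satisfies the Hasse bound $\deg a_{\mathfrak p}\leq(\deg\mathfrak p)/r$. For $a\in A$, set
\[
 \pi_{\phi,a}(d)=\#\{\mathfrak p\nmid g_r:\ \deg\mathfrak p=d,\ a_{\mathfrak p}=a\}.
\]
There are about $q^d/d$ primes of degree $d$, and the Hasse bound allows $q^{\lfloor d/r\rfloor+1}$ traces. Accordingly, for $\phi$ without complex multiplication, Zywina \cite[Section~1.5]{ZywinaST} conjectured that
\begin{equation}\label{eq:conj}
 \pi_{\phi,a}(d)\ll q^{(1-1/r)d}/d,
\end{equation}
and he proposed an asymptotic formula of this order as the full analogue of the Lang--Trotter conjecture.

David \cite{DavidRank} proved an upper bound with $1-1/(2r^2+4r)$ in place of the exponent $1-1/r$. In rank $2$, Cojocaru and David \cite{CD} obtained the exponent $4/5$, and $3/4$ for $a=0$; they also studied Frobenius fields. Zywina \cite{ZywinaST} reached $1-1/r^2$ in every rank. These bounds are proved with the effective Chebotarev theorem, which controls only about $d/r^2$ of the $d/r$ coefficients of $a_{\mathfrak p}$, however large $q$ may be. Asymptotic formulas on average over $\phi$ were proved in rank $2$ by David \cite{DavidAverage} and Castillo \cite{Castillo}. For elliptic curves over function fields, see Katz \cite{KatzLT}.

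For problems on prime polynomials, such as the Hardy--Littlewood and Bateman--Horn conjectures, the limit $q\to\infty$ with bounded degrees has proved accessible; see Bary-Soroker \cite{BarySoroker} and Entin \cite{Entin}. In this article we treat the Lang--Trotter conjecture over large fields, with no averaging over $\phi$ or $a$, and with $d$ arbitrarily large compared to the degrees of the $g_i$.

\subsection{The main results}
Write $\B_h$ for the set of tuples $\boldsymbol g=(g_1,\ldots,g_r)\in A^r$ with $\deg g_i\leq h$ and $g_r\neq0$. Our first result is the asymptotic formula.

\begin{lthm}\label{thm a}
Let $r\geq3$ and $h\geq3$. For every $q$ there is a set $\cA_h\subseteq\B_h$, with
\[
 |\cA_h|/|\B_h|=1-O_{r,h}(q^{-1}),
\]
which has the following property. Let $\boldsymbol g\in\cA_h$, let $d\geq r^2$ with $d\not\equiv0,1\pmod r$, and let $a\in A$ with $\deg a\leq d/r$. Then
\[
 \pi_{\phi,a}(d)=\frac{q^{\,d-\lfloor d/r\rfloor-1}}{d}\,(1+\vartheta),
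 \qquad\text{where}\quad|\vartheta|\leq\frac{(3hd)^{4d}}{\sqrt q}.
\]
\end{lthm}

In particular, once $q>(3hd)^{8d}$, every polynomial allowed by the Hasse bound is a Frobenius trace in degree $d$. The set $\cA_h$ is defined by finitely many geometric conditions which involve neither $d$ nor $a$ (Definition~\ref{def:admissible}). A tuple in $\cA_h$ remains in $\cA_h$ over every extension of $\F_q$. There is no restriction on the characteristic.

Our second result gives the exponent in \eqref{eq:conj} over much smaller fields, in all ranks and degrees. Its hypothesis is
\begin{equation}\label{eq:stable}
 \gcd(g_1,\ldots,g_r)=1,\quad\text{and some prime divides $g_r$ but not $g_{r-1}$.}
\end{equation}
This says that the model \eqref{eq:family} has stable reduction at every prime, and that the reduction has rank $r-1$ at least once.

\begin{lthm}\label{thm b}
Let $r\geq2$, assume \eqref{eq:stable}, and put $h=\max_i\deg g_i$. Let $d\geq2$.
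\begin{enumerate}
\item For every $a\in A$, one has $\pi_{\phi,a}(d)\leq(3hd)^{4d}\,q^{(1-1/r)d}$.
\item Suppose that $r=2$ and $q$ is odd, and let $D\in A$ be squarefree and nonconstant. At most $(3hd)^{8d}q^{d/2}$ primes $\mathfrak p\nmid g_2$ of degree $d$ have Frobenius field $F(\sqrt D)$.
\end{enumerate}
In particular, both counts are at most $q^{(1-1/r+\varepsilon)d}$ whenever $q\geq(3hd)^{8/\varepsilon}$.
\end{lthm}

In terms of the norm $x=q^d$, the last condition only asks that $q$ exceed a power of $h\log_qx$.

These results do not settle the conjecture for fixed $q$ and $d\to\infty$. Theorem~\ref{thm a} also leaves open the asymptotic formula for $d\equiv0,1\pmod r$, and hence in rank $2$.

\subsection{Method of proof}
The trace $a_{\mathfrak p}$ is a rational function of the $d$ roots $x,x^q,\ldots,x^{q^{d-1}}$ of $\mathfrak p$. Replacing these roots by independent variables, we obtain a variety $V_a\subseteq\Aff^d$. We must count its points on which Frobenius acts as the cyclic shift of the coordinates. This passage is standard for prime polynomials; see \cite{BarySoroker}, and \cite{Sawin} for its combination with bounds on Betti numbers.

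The geometry of $V_a$ is difficult, because its equations have large excess components at the boundary. The first step is to observe that only subvarieties compatible with the cyclic shift affect the leading term (Lemma~\ref{lem:count}). On such a subvariety, the coordinates outside suitable arithmetic progressions of difference $r$ are algebraically independent (Lemma~\ref{lem:progressions}).

Next we use a prime of reduction of rank $r-1$. In \cite{Ray}, such primes supply large unipotent inertia groups. Here they supply a matrix of rank one, which makes the trace factor. Specializing most of the independent coordinates to this prime gives the bound on dimensions behind Theorem~\ref{thm b} (Proposition~\ref{prop:dimension}).

For Theorem~\ref{thm a}, we show that exactly one component of $V_a$ dominates the space of independent coordinates. We construct a component whose degree over this space attains the B\'ezout bound, which leaves no room for another. The construction adds $r$ coordinates at a time and uses Bertini's theorem at each step (Proposition~\ref{prop:induction}). Only its first steps require $\phi$ to be general, and these are checked on one explicit example (Proposition~\ref{prop:generic}).

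\section{Basic notions}\label{sec:basic}

Unless stated otherwise, $k=\overline{\F}_q$ and varieties are over $k$. Let $h=\max_i\deg g_i$, and assume that $h\geq1$. Let $t$ be an indeterminate, and set
\[
 B_0(x)=g_r(x),\qquad B_j(x)=-g_{r-j}(x)\quad(1\leq j<r),\qquad B_r(x)=t-x.
\]
We regard these as forms of degree $h$ in $x\in\PP^1$, so the value at $\infty$ is the coefficient of $x^h$. Define the $r\times r$ matrix
\[
 M(x)=\begin{pmatrix}
 0&B_0(x)&&\\
 \vdots&&\ddots&\\
 0&&&B_0(x)\\
 B_r(x)&B_{r-1}(x)&\cdots&B_1(x)
 \end{pmatrix},
\]
and let $\ee$ be the last standard basis vector. For variables $x_i$ and integers $i<j$, put
\[
 \Theta=\tr\bigl(M(x_d)\cdots M(x_1)\bigr)\quad\text{and}\quad
 P_{i,j}=\ee^{\mathsf T}M(x_j)\cdots M(x_{i+1})\,\ee .
\]
Expanding the product, we see that $P_{i,j}$ is a sum over the increasing paths from $i$ to $j$ with steps of length at most $r$. A step of length $l$ which ends at $m$ has weight $B_l(x_m)$, and each skipped index $m$ has weight $B_0(x_m)$. Only steps of length $r$ involve $t$, so $\deg_tP_{i,j}\leq(j-i)/r$. In the same way, $\deg_t\Theta\leq d/r$.

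If $B_0(x)=0$, then $M(x)=\ee\ee^{\mathsf T}M(x)$. Hence, if $B_0$ vanishes at $x_{i_1},\ldots,x_{i_l}$, where $i_1<\cdots<i_l<i_1+d$ and the subscripts of the variables are read modulo $d$, then
\begin{equation}\label{eq:factor}
 \Theta=P_{i_1,i_2}P_{i_2,i_3}\cdots P_{i_l,i_1+d}.
\end{equation}

Suppose instead that $x_1,\ldots,x_m\in\Aff^1$ are not roots of $g_r$. Set $y_i=0$ for $i<0$, set $y_0=1$, and define $y_1,\ldots,y_m$ by
\begin{equation}\label{eq:recurrence}
 (t-x_i)\,y_{i-r}=\sum_{j=1}^rg_j(x_i)\,y_{i-r+j}.
\end{equation}
Then $y_i=P_{0,i}/(g_r(x_1)\cdots g_r(x_i))$. The vector $v_i=(y_{i-r+1},\ldots,y_i)^{\mathsf T}$ equals $M(x_i)\cdots M(x_1)\ee$ divided by the same product. It is nonzero, and it is a point of the vector space
\[
 \cV_i=\bigl\{(f_1,\ldots,f_r)\in k[t]^r:\ \deg f_j\leq(i-r+j)/r\bigr\},
 \qquad\dim\cV_i=i+1.
\]

For $a\in A$ with $\deg a\leq d/r$, define
\[
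 V_a=\Bigl\{x\in\Aff^d:\ \prod_ig_r(x_i)\neq0,\quad\Theta=a(t)\prod_ig_r(x_i)\Bigr\}.
\]
The equality is an identity in $t$, and amounts to $\lfloor d/r\rfloor+1$ equations. The variety $V_a$ is defined over $\F_q$ and is stable under $\sigma(x_1,\ldots,x_d)=(x_2,\ldots,x_d,x_1)$. Let $\Fr$ be the $q$-power map on coordinates. For a subvariety $Y\subseteq\Aff^d$ and $m\geq1$, put
\[
 N_m(Y)=\#\{x\in Y(k):\ \Fr^mx=\sigma x\}.
\]

\begin{lemma}\label{lem:trace}
One has $0\leq N_1(V_a)-d\,\pi_{\phi,a}(d)\leq2q^{d/2}$.
\end{lemma}
\begin{proof}
The solutions of $\Fr x=\sigma x$ are given by $x_i=\theta^{q^{i-1}}$ with $\theta\in\F_{q^d}$. At most $2q^{d/2}$ values of $\theta$ lie in a proper subfield. Every other $\theta$ is one of the $d$ roots of a prime $\mathfrak p$ of degree $d$. Suppose that $\mathfrak p\nmid g_r$.

The motive of the reduction of $\phi$ is $\F_{q^d}\{\tau\}$, on which $t$ acts by right multiplication by $\phi_T$. It is free over $\F_{q^d}[t]$ with basis $1,\tau,\ldots,\tau^{r-1}$, and the characteristic polynomial of $\tau^d$ on it is the Frobenius polynomial, with $T$ renamed $t$; see \cite[Lemma~3.4.4 and Proposition~3.6.7]{Papikian}. We have $(t-x_i)\tau^{i-1}=\sum_jg_j(x_i)\tau^{i-1+j}$. Thus $M(x_i)/g_r(x_i)$ carries the column $(\tau^{i-1},\ldots,\tau^{i+r-2})^{\mathsf T}$ to $(\tau^i,\ldots,\tau^{i+r-1})^{\mathsf T}$. It follows that $\tau^d$ has matrix
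\begin{equation}\label{eq:frobenius}
 M(x_d)\cdots M(x_1)\big/\textstyle\prod_ig_r(x_i).
\end{equation}
Therefore $a_{\mathfrak p}=a$ if and only if $x\in V_a$.
\end{proof}

\section{Counting twisted points}\label{sec:count}

In this section, $V\subseteq\Aff^d$ is a locally closed subvariety which is defined over $\F_q$ and stable under $\sigma$. We call an irreducible closed subset $Z\subseteq V$ \emph{cyclic} if $\sigma Z=\Fr^mZ$ for some $m\geq1$.

\begin{lemma}\label{lem:count}
Suppose that every cyclic subvariety of $V$ has dimension at most $z$.
\begin{enumerate}
\item We have $N_m(V)=O_V(q^{mz})$.
\item Suppose that exactly one cyclic subvariety has dimension $z$, and that it is stable under $\sigma$ and $\Fr$. Then $N_m(V)=q^{mz}+O_V(q^{m(z-1/2)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a linear change of coordinates, $\sigma^{-1}\Fr^m$ becomes the $q^m$-power map. Such a change preserves degrees. The estimates of Lang and Weil \cite{LW} therefore give $N_m(Y)=O_Y(q^{m\dim Y})$ for every $Y$. They also give $N_m(Y)=q^{m\dim Y}(1+O_Y(q^{-m/2}))$ when $Y$ is irreducible and stable under $\sigma$ and $\Fr$.

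We show by induction on $\dim Y$ that $N_m(Y)=O_Y(q^{mz})$ for every closed $Y\subseteq V$. We may assume that $Y$ is irreducible of dimension greater than $z$. The points counted by $N_m(Y)$ lie in $Y\cap\sigma^{-1}\Fr^mY$. This is a proper closed subset of $Y$, since $Y$ is not cyclic. As $Y$ is defined over a finite field, only finitely many such subsets occur as $m$ varies. The induction hypothesis now proves (i). For (ii), apply (i) to the complement of the given subvariety.
\end{proof}

The implied constants can be made explicit after the fact. Let $\beta(V)$ be the sum of the compactly supported $\ell$-adic Betti numbers of $V$, where $\ell\nmid q$.

\begin{lemma}\label{lem:amplify}
Let $c\in\{0,1\}$, and suppose that $N_m(V)=cq^{mz}+O_V(q^{mw})$ for all $m\geq1$. Then
\[
 |N_1(V)-cq^z|\leq(\beta(V)+1)\,q^w.
\]
The same holds if the ambient space has further coordinates, which $\sigma$ fixes.
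\end{lemma}
\begin{proof}
The map $\sigma^{-1}\Fr^m$ is the Frobenius of a twisted form of $V$ over $\F_{q^m}$. So $N_m(V)$ is its alternating trace on $H_c^*(V,\overline{\Q}_\ell)$. The operators $\sigma$ and $\Fr$ commute, and $\sigma$ has finite order. Triangularizing them together and identifying $\overline{\Q}_\ell$ with $\mathbb C$, we obtain
\[
 N_m(V)-cq^{mz}=\sum_\alpha c_\alpha\alpha^m,\qquad\sum_\alpha|c_\alpha|\leq\beta(V)+1,
\]
where the complex numbers $\alpha$ are distinct. The generating series of this sequence converges in the open disc of radius $q^{-w}$. Hence $c_\alpha=0$ whenever $|\alpha|>q^w$. Now take $m=1$.
\end{proof}

We use the following bound of Katz \cite[Corollary of Theorem~1]{KatzBetti}. If $Y\subseteq\Aff^N$ is defined by $R$ equations of degree at most $\Delta$, then
\begin{equation}\label{eq:katz}
 \beta(Y)\leq6\cdot2^R(R\Delta+3)^{N+1}.
\end{equation}
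Adding a variable for the inverse of $\prod_ig_r(x_i)$, we may apply this to $V_a$ with $N=R=d+1$ and $\Delta=hd+1$. For $d\geq2$, it gives
\begin{equation}\label{eq:betti}
 \beta(V_a)+3\leq3(6hd^2)^{d+2}+3\leq(3hd)^{4d}.
\end{equation}

\section{Cyclic subvarieties and stable reduction}\label{sec:cyclic}

We index the coordinates of $\Aff^d$ by $\Z/d\Z$. For a set $J$ of indices, let $\operatorname{pr}^J$ be the projection which \emph{forgets} the coordinates in $J$.

Let $Z\subseteq\Aff^d$ be irreducible of codimension $c$. We call $J$ a \emph{cobasis} of $Z$ if the $x_i$ with $i\notin J$ form a transcendence basis of $k(Z)$. The cobases are the bases of a matroid of rank $c$, the dual of the algebraic matroid of $Z$; see \cite{Oxley}. Its rank function is
\[
 \delta_Z(S)=|S|-\trdeg\bigl(k(Z)/k(x_i:i\notin S)\bigr).
\]
Applying $\Fr$ does not change this function. So if $Z$ is cyclic, then $\delta_Z$ is invariant under all translations of $\Z/d\Z$.

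The next lemma adapts the familiar fact that consecutive coordinates of a cyclic code form an information set. Put $e=\gcd(d,r)$.

\begin{lemma}\label{lem:progressions}
Suppose that $\delta_Z$ is invariant under translation by $r$. Let $w_1,\ldots,w_e$ be integers which represent the residue classes $C_1,\ldots,C_e\subseteq\Z/d\Z$ modulo $e$, in any order. Then $Z$ has a cobasis
\[
 \{\,r(j-1)+o_j:\ 1\leq j\leq c\,\},
\]
where the sequence $o_1,\ldots,o_c$ consists of $n_1$ copies of $w_1$, then $n_2$ copies of $w_2$, and so on. Here $n_l\geq0$ and $n_1=\delta_Z(C_1)$.
\end{lemma}
\begin{proof}
Put $S_l=C_1\cup\cdots\cup C_l$ and $n_l=\delta_Z(S_l)-\delta_Z(S_{l-1})$. Take any $i\in C_l$. The progression $i,i+r,i+2r,\ldots$ runs through all of $C_l$. Let $j\geq0$ be least such that $i+jr$ lies in the span of $S_{l-1}$ and the $j$ preceding terms. Translation by $r$ preserves $S_{l-1}$, so every later term also lies in the span of $S_{l-1}$ and the $j$ terms preceding it. Thus the first $j$ terms are independent over $S_{l-1}$ and, together with it, span $S_l$. In particular $j=n_l$.

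By induction on $l$, we obtain a cobasis by choosing $n_l$ consecutive terms of this progression in each $C_l$, with arbitrary starting points. The set in the statement is of this form.
\end{proof}

\begin{proposition}\label{prop:dimension}
Assume \eqref{eq:stable}, and choose $b\in k$ with $g_r(b)=0$ and $g_{r-1}(b)\neq0$. Let $Z$ be cyclic, with closure $\overline Z\subseteq(\PP^1)^d$. Suppose that $\Theta$ vanishes at every point of $\overline Z$ which has a coordinate equal to $b$. Then $Z$ has codimension at least $d/r$ in $\Aff^d$. In particular, this holds for every cyclic subvariety of $V_a$.
\end{proposition}
\begin{proof}
Suppose that the codimension $c$ satisfies $rc<d$. Then $d-rc\geq e$. Apply Lemma~\ref{lem:progressions} with $w_l=l-1$ to obtain a cobasis $J$. Successive elements of $J$ differ by at least $r$. The gap from the last element back to the first is at least $d-r(c-1)-(e-1)>r$. Hence the intervals $[j-r+1,j+1]$, for $j\in J$, have disjoint interiors in $\Z/d\Z$, and their endpoints are not in $J$.

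The projection $\operatorname{pr}^J:\overline Z\to(\PP^1)^{d-c}$ is proper and dominant, hence surjective. Over an algebraically closed extension of $k$, we may therefore choose a point of $\overline Z$ with any prescribed coordinates outside $J$. We take those in the interior of one of the intervals to be algebraically independent over $k$, and all the others to be $b$. At this point, \eqref{eq:factor} gives
\[
 0=\Theta=B_1(b)^{d-rc}\prod_{j\in J}P_{j-r+1,\,j+1}.
\]
We have $B_1(b)\neq0$, and we show that the other factors are nonzero too.

After relabelling, such a factor is $P_{0,r}$, where $x_1,\ldots,x_{r-2}$ are algebraically independent, $x_{r-1}$ is unknown, and $x_r=b$. The coefficient of $t$ in $P_{0,r}$ is $B_0(x_1)\cdots B_0(x_{r-1})$. We may therefore assume that $B_0(x_{r-1})=0$. Then $x_{r-1}\in\PP^1(k)$ and
\[
 P_{0,r}=B_1(b)\prod_{i=1}^{r-2}g_r(x_i)\cdot\sum_{l=1}^{r-1}B_l(x_{r-1})\,y_{r-1-l}.
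\]
The constants $B_l(x_{r-1})$ in this sum are not all zero. For finite $x_{r-1}$ this follows from \eqref{eq:stable}, and for $x_{r-1}=\infty$ from the definition of $h$. For $i\geq1$, the function $y_i\in k(x_1,\ldots,x_i)$ has a pole along $x_i=b$, because $P_{0,i}(b,\ldots,b)=B_1(b)^i\neq0$. So $y_0,\ldots,y_{r-2}$ are linearly independent over $k$, and $P_{0,r}\neq0$. This is the desired contradiction.

The last assertion follows because $\Theta=a(t)\prod_iB_0(x_i)$ on the closure of $V_a$.
\end{proof}

\section{Components of maximal degree}\label{sec:maximal}

From now until the end of Section~\ref{sec:generic}, we assume that $r\geq3$, and $k$ may be any algebraically closed field.

Let $Y$ be the subset of an affine space defined by $n$ polynomials of degree at most $h$ in each variable, and let $J$ be a set of $n$ indices. We say that an irreducible component $Z$ of $Y$ is \emph{$J$-full} if $\operatorname{pr}^J|_Z$ is dominant and generically finite of degree at least $n!\,h^n$.

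\begin{lemma}\label{lem:bezout}
Let $n\geq2$ and let $Z$ be $J$-full. Then $Z$ is the only irreducible closed subset of $Y$ on which $\operatorname{pr}^J$ is dominant. Moreover, no coordinate is constant on $Z$.
\end{lemma}
\begin{proof}
Put $K=k(x_i:i\notin J)$. The variety $(\PP^1_K)^n$ has degree $n!\,h^n$ in its embedding by $\cO(h,\ldots,h)$, and the equations define a linear section of it. By the refined B\'ezout inequality \cite[Example~12.3.1]{Fulton}, the degrees of all the irreducible components of this section add up to at most $n!\,h^n$. The generic point of $Z$ is an isolated point of at least this degree, so there is no other component.

If $x_j$ were constant for some $j\in J$, the same inequality on $(\PP^1_K)^{n-1}$ would bound this degree by $(n-1)!\,h^{n-1}$. The other coordinates are algebraically independent on $Z$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\cO$ be a discrete valuation ring, and let $Y$ be defined by $n$ equations in an open subscheme of $\Aff^n_{\cO}$. Let $P$ be an isolated point of the special fibre, of degree $N$. Then every irreducible component $Z$ of $Y$ through $P$ meets the generic fibre in an isolated point of degree at least $N$.
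\end{lemma}
\begin{proof}
The ring $\cO_{Z,P}$ has dimension at least one by Krull's theorem, and its quotient by a uniformizer has dimension zero. So $Z$ dominates $\operatorname{Spec}\cO$ and is quasi-finite at $P$. Its function field is therefore finite over the fraction field of $\cO$. A valuation ring which dominates $\cO_{Z,P}$ has residue degree at least $N$ over $\cO$, and a residue degree is at most the degree of the extension.
\end{proof}

The next lemma recovers the variables $x_i$ from the projective point $[v_m]$ defined by \eqref{eq:recurrence}. It will supply the linear parameters needed for Bertini's theorem.

\begin{lemma}\label{lem:recover}
Suppose that $\deg g_r=h$ and that $g_{r-2},g_{r-1},g_r$ are linearly independent over $k$. Let $x_1,\ldots,x_m$ lie in an extension of $k$, with $g_r(x_i)\neq0$. Assume that those with $i\not\equiv1\pmod r$ are algebraically independent. Then $x_1,\ldots,x_m$ are algebraic over $k([v_m])$.
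\end{lemma}
\begin{proof}
Define $\gamma_i:\cV_i\to k[t]$ by $\gamma_i(f)=\sum_jg_j(t)f_j(t)$. Setting $t=x_i$ in \eqref{eq:recurrence} shows that $x_i$ is a root of $\gamma_i(v_i)$. The same equation determines $[v_{i-1}]$ from $[v_i]$ and $x_i$. It therefore suffices to show that $\gamma_i(v_i)\neq0$ for $1\leq i\leq m$.

Suppose that $i$ is least with $\gamma_i(v_i)=0$. Since $\gamma_1$ is injective, $i\geq2$. The image of $\gamma_i$ contains $g_{r-2}$, $g_{r-1}$ and $t^lg_r$ for $0\leq l\leq i/r$. So $\gamma_i$ has rank at least $\lfloor i/r\rfloor+3$, and $\PP(\ker\gamma_i)$ has dimension at most $i-\lfloor i/r\rfloor-3$. By the minimality of $i$, the elements $x_1,\ldots,x_i$ are algebraic over $k([v_i],x_i)$. Their transcendence degree is thus at most $i-\lfloor i/r\rfloor-2$. By hypothesis it is at least $i-\lfloor i/r\rfloor-1$, a contradiction.
\end{proof}

Fix a root $b$ of $g_r$ and an integer $s$ with $2\leq s\leq r-1$. For $n\geq2$, put $m_n=r(n-1)+s$. Let $W_n\subseteq\Aff^{m_n-1}$ be the zero set of the $n$ coefficients of $P_{0,m_n}$, where the last variable $x_{m_n}$ is set equal to $b$. Let $\cJ_n$ be the family of sets
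\[
 \{\,r(j-1)+o_j:\ 1\leq j\leq n\,\},\qquad o_1=o_2=1,\quad0\leq o_j\leq s-1.
\]

The passage from $W_n$ to $W_{n+1}$ is governed by a linear system on $(\PP^1)^{r-1}$. With coordinates $u=(u_1,\ldots,u_{r-1})$, write
\[
 \ee^{\mathsf T}M(b)M(u_{r-1})\cdots M(u_1)=(\omega_{r-1},\ldots,\omega_1,\omega_0).
\]
The entry $\omega_j(t,u)$ is the sum over the paths from $-j$ to $r$ whose first step ends at a positive index. It has degree at most one in $t$. Write
\[
 \omega_0=\mu t-\nu,\qquad\text{where}\quad\mu=\prod_ig_r(u_i),\qquad\text{and put}\quad\xi=\nu/\mu.
\]
For $m=m_n$, let
\[
 \Lambda_n=\Bigl\{y=(y_{m-r},\ldots,y_{m-1})\in\cV_{m-1}:\ \sum_{j=1}^rB_j(b)\,y_{m-j}=0\Bigr\}.
\]
The entries of $y$ have degree at most $n-1$. Hence
\[
 R_y(u)=\mu^n\sum_{j=1}^{r-1}\omega_j(\xi,u)\,y_{m-j}(\xi)
\]
is a form of degree $(n+1)h$ in each $u_i$. We denote the linear system $\{R_y:y\in\Lambda_n\}$ by $\cL_n$. We call $\cL_n$ \emph{good} if it has the following two properties: no fixed component involves any of $u_{r-s},\ldots,u_{r-1}$; and the associated rational map has nonzero differential and image of dimension at least two.

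\begin{definition}\label{def:admissible}
The pair $(\boldsymbol g,b)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item We have $\deg g_r=h$ and $\gcd(g_{r-1},g_r)=1$, and $g_{r-2},g_{r-1},g_r$ are linearly independent.
\item For each $2\leq s\leq r-1$, the variety $W_2$ has a $\{1,r+1\}$-full component.
\item For each $2\leq s\leq r-1$, the system $\cL_2$ is good.
\end{enumerate}
Let $\cA_h$ be the set of $\boldsymbol g\in\B_h$ for which $(\boldsymbol g,b)$ is admissible for some root $b\in\overline{\F}_q$ of $g_r$.
\end{definition}

\begin{lemma}\label{lem:bertini}
Let $(\boldsymbol g,b)$ be admissible and let $n\geq2$. The moving part of the generic member of $\cL_n$ is geometrically integral, and it has degree $(n+1)h$ in each of $u_{r-s},\ldots,u_{r-1}$. If $n\geq3$, it has positive degree in $u_1$.
\end{lemma}
\begin{proof}
The components of $\mu=0$ have the form $u_i=b'$, where $g_r(b')=0$. When all the $u_i$ are roots of $g_r$, we have $\omega_0=B_1(b)\prod_iB_1(u_i)\neq0$. So $\mu$ and $\nu$ are coprime, and $\xi$ has a pole along $u_1=b$.

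For $y\in\Lambda_2$ and $0\leq l\leq n-2$, we have $t^ly\in\Lambda_n$. Thus $\cL_n$ contains $\mu^{n-2-l}\nu^l\cL_2$, and it follows that $\cL_n$ is good. This gives the assertion on the degrees in $u_{r-s},\ldots,u_{r-1}$.

Since the image has dimension at least two, the generic moving part is geometrically irreducible by Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jouanolou}. Since the differential is nonzero, a general member through a general point is smooth there. So the generic moving part is also geometrically reduced. Finally, if $n\geq3$, then $\xi$ is a ratio of two members of $\cL_n$, and $\xi$ depends on $u_1$.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $(\boldsymbol g,b)$ be admissible. For every $n\geq2$, there is a component $Z_n$ of $W_n$ which is $J$-full for all $J\in\cJ_n$. If $n\geq4$, then $\operatorname{pr}^{J^*}$ is also dominant on $Z_n$, where
\[
 J^*=\{1,\ r+1,\ \ldots,\ r(n-2)+1,\ m_n-r+1\}.
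\]
\end{proposition}
\begin{proof}
The case $n=2$ is condition (ii) of Definition~\ref{def:admissible}. Suppose that $Z_n$ has been constructed, and put $m=m_n$.

By Lemma~\ref{lem:bezout}, no coordinate is constant on $Z_n$. So the vector $y=v_{m-1}$ is defined at the generic point of $Z_n$, and the equations of $W_n$ say that it lies in $\Lambda_n$. Since $B_1(b)\neq0$, the $n$ linear conditions defining $\Lambda_n$ are independent. Therefore
\[
 \dim\PP(\Lambda_n)=m-1-n=\dim Z_n.
\]
Lemma~\ref{lem:recover} now shows that $[y]$ is a generic point of $\PP(\Lambda_n)$. Thus $R_y$ is a generic member of $\cL_n$.

Write $u_i=x_{m+i}$ for $1\leq i<r$, and set $x_{m+r}=b$. Separating the paths which visit $m$ from those which skip it, we get
\[
 P_{0,m+r}=\omega_0P_{0,m}+g_r(x_m)\,G,\qquad
 G=\prod_{i<m}g_r(x_i)\cdot\sum_{j=1}^{r-1}\omega_j\,y_{m-j}.
\]
Here $G$ is a polynomial of degree at most $n$ in $t$. On the open set $\mu\neq0$, write $G=(t-\xi)G_1+G(\xi)$. Then
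\[
 P_{0,m+r}=(t-\xi)\bigl(\mu P_{0,m}+g_r(x_m)G_1\bigr)+g_r(x_m)\,G(\xi).
\]
Let $Y$ be defined in this open set by the $n+1$ equations
\[
 \mu P_{0,m}+g_r(x_m)G_1=0,\qquad G(\xi)=0.
\]
It coincides with $W_{n+1}$ where $\mu\,g_r(x_m)\neq0$. On the hyperplane $x_m=b$, the first $n$ equations become those of $W_n$. Over the generic point of $Z_n$, the last one becomes $R_y(u)=0$.

By Lemma~\ref{lem:bertini}, the moving part of $R_y$ defines an irreducible component $E$ of $Y\cap\{x_m=b\}$ which dominates $Z_n$. Let $Z_{n+1}$ be the closure of a component of $Y$ containing $E$.

Every $J\in\cJ_{n+1}$ has the form $J'\cup\{m+i\}$, with $J'\in\cJ_n$ and $r-s\leq i\leq r-1$. Let $\cO$ be the local ring of the target of $\operatorname{pr}^J$ along $x_m=b$. Over $\cO$, the generic point of $E$ is an isolated point of the special fibre of $Y$. Its degree is at least
\[
 n!\,h^n\cdot(n+1)h=(n+1)!\,h^{n+1}.
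\]
By Lemma~\ref{lem:lift}, the map $\operatorname{pr}^J$ is dominant on $Z_{n+1}$, and is generically finite of at least this degree. In particular $x_m$ is not constant on $Z_{n+1}$. Hence $Z_{n+1}$ is a component of $W_{n+1}$, and it is $J$-full.

If $n+1\geq4$, the moving part of $R_y$ has positive degree in $u_1$. The same argument with $i=1$ then proves the assertion about $J^*$.
\end{proof}

\section{Almost all tuples are admissible}\label{sec:generic}

Let $h\geq3$, and let $\cS$ be the space of pairs $(\boldsymbol g,b)$ with $\deg g_i\leq h$ and $g_r(b)=0$. It is an affine space of dimension $r(h+1)$. We verify Definition~\ref{def:admissible} at its generic point by specialization.

It is convenient to add a parameter $\eta$, and to replace $B_r$ by $t-\eta x$. The objects $W_2$ and $\cL_2$ still make sense. For $\eta\neq0$, the substitution $t\mapsto\eta t$ reduces them to the original ones for the tuple $\boldsymbol g/\eta$. It is therefore enough to consider the generic point of $\cS\times\Aff^1$. We specialize to
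\begin{equation}\label{eq:example}
 \eta=0,\qquad g_1=\cdots=g_{r-1}=-1,\qquad g_r=\psi,
\end{equation}
with $b$ any root of $\psi$. Here $\psi=x^h-1$ if $h\neq0$ in $k$, and $\psi=x^h-x^{h-1}-1$ otherwise. In both cases $\psi$ is a separable map, branched only over $-1$ and $\infty$.

In this example, a step ending at a finite point has weight $1$ if its length is less than $r$, and weight $t$ if its length is $r$. At $\infty$ we have $B_0=1$, and the other $B_j$ vanish. So an index $i$ with $x_i=\infty$ is skipped by every path.

\begin{lemma}\label{lem:example-W}
In the example \eqref{eq:example}, set $x_i=\infty$ for all $i<r+s$ other than $1,s,r,r+1$. Over $k(x_s,x_r)$, the equations of $W_2$ then have an isolated solution $(x_1,x_{r+1})$ of degree $2h^2$.
\end{lemma}
\begin{proof}
Rename the indices $0,1,s,r,r+1,r+s$ as $0,1,\ldots,5$. Two of the original indices differ by less than $r$, exactly $r$, or more than $r$, according as the new ones differ by less than $3$, exactly $3$, or more than $3$. With $X_i=\psi(x_i)$, the equations become
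\begin{gather*}
 X_1y_1=1,\qquad X_2y_2=y_1+1,\qquad X_3y_3=y_2+y_1+t,\\
 X_4y_4=y_3+y_2+ty_1,\qquad y_4+y_3+ty_2=0.
\end{gather*}
Eliminate $y_3$ and $y_4$, and compare coefficients of $t$. On the open set where the $X_i$, $y_2$ and $y_1+y_2$ are nonzero, the system is equivalent to
\begin{equation}\label{eq:param}
\begin{aligned}
 X_1+1&=\frac{y_1+1}{y_1},&\qquad X_2+1&=\frac{y_1+y_2+1}{y_2},\\
 X_3+1&=\frac{y_1^2-y_2}{y_2^2},& X_4+1&=\frac{y_2^2+y_2-y_1^2}{y_2(y_1+y_2)}.
\end{aligned}
\end{equation}
Let $L=k(y_1,y_2)$ be the rational function field. We have $y_1=X_2y_2-1$ and
\[
 X_3=X_2^2-1-(2X_2+1)y_2^{-1}+y_2^{-2}.
\]
So there are only finitely many solutions in this open set, and $[L:k(X_2,X_3)]=2$. It remains to show that $[L(x_1,\ldots,x_4):L]=h^4$, for then the degree over $k(x_2,x_3)$ is $2h^2$.

Fix $i$, and let $L'$ be the splitting field over $L$ of the three polynomials $\psi(x)-X_j$ with $j\neq i$. The four numerators in \eqref{eq:param} are distinct irreducible polynomials, prime to all the denominators. The $i$-th numerator thus defines a valuation of $L$ which is unramified in $L'$, and for which $X_i+1$ is a uniformizer. By the Newton polygon, $\psi(x)-X_i$ has an irreducible factor of degree at least $h-1$ over $L'$.

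This polynomial has no root in $L$, since $X_i$ has a pole of order $1$ or $2$, which is not divisible by $h$. It is therefore irreducible over $L$. As $L'/L$ is Galois, its factors over $L'$ have equal degrees. Since $h-1>h/2$, it is irreducible over $L'$.
\end{proof}

\begin{lemma}\label{lem:example-L}
In the example \eqref{eq:example}, let $r-s\leq i\leq r-2$. Restrict $\cL_2$ to the surface on which all the coordinates other than $u_i$ and $u_{i+1}$ are $\infty$. The restricted system has finite base locus, and its rational map has nonzero differential and two-dimensional image.
\end{lemma}
\begin{proof}
Put $X=\psi(u_i)$ and $Y=\psi(u_{i+1})$. Since $\psi\times\psi$ is finite and separable, we may work in the coordinates $(X,Y)\in\PP^1\times\PP^1$. Summing over paths gives
\[
 \omega_0=tXY+X+Y+1,\qquad\omega_{r-i}=t(Y+1),\qquad\omega_{r-i-1}=tX+Y+1.
\]
Thus $\mu=XY$ and $\nu=-(X+Y+1)$. Set
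\[
 \Omega=\mu\,\omega_{r-i}(\xi)=\nu(Y+1),\qquad\Omega'=\mu\,\omega_{r-i-1}(\xi)=X(Y^2-X-1).
\]
Let $m=r+s$. The space $\Lambda_2$ contains elements for which $(y_{m-r+i},y_{m-r+i+1})$ is $(t,0)$, $(0,t)$ or $(1,-1)$, and all the other entries except $y_{m-r}$ vanish. They give the members
\[
 \nu\Omega,\qquad\nu\Omega',\qquad\mu(\Omega-\Omega')
\]
of bidegree $(3,3)$. These polynomials have no common factor, and $\nu\Omega'$ has degree exactly $3$ in each variable. So the base locus is finite.

The field generated by their ratios contains $\xi$ and $\Omega/\Omega'$. We have $d\xi\neq0$, since $\xi$ has a simple pole along $X=0$. The function $\Omega/\Omega'$ has a pole along the curve $X=Y^2-1$, on which $\xi=1/(1-Y)$ is not constant. Hence $\Omega/\Omega'$ is transcendental over $k(\xi)$.
\end{proof}

\begin{proposition}\label{prop:generic}
In every characteristic, the geometric generic point of $\cS$ is admissible. Consequently $|\cA_h|/|\B_h|=1-O_{r,h}(q^{-1})$.
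\end{proposition}
\begin{proof}
Condition (i) of Definition~\ref{def:admissible} clearly holds generically.

For condition (iii), note that the spaces $\Lambda_2$ form a vector bundle near \eqref{eq:example}, because $B_1(b)\neq0$. The three properties in Lemma~\ref{lem:example-L} therefore pass to the generic point by semicontinuity. A fixed component which involved $u_i$ or $u_{i+1}$ would meet the surface of that lemma in at least a curve. Since $s\geq2$, these pairs of variables cover $u_{r-s},\ldots,u_{r-1}$. So $\cL_2$ is good at the generic point.

For condition (ii), let $K$ be any finite extension of $k(\cS\times\Aff^1)$. Put $K'=K(x_i:1\leq i<r+s,\ i\neq1,r+1)$. Choose a discrete valuation of $K(x_i:i\neq1,s,r,r+1)$, trivial on $k$, which is centred at \eqref{eq:example} and at $x_i=\infty$. Extend it to $K'$ by the Gauss valuation in $x_s$ and $x_r$. Its residue field is $\kappa(x_s,x_r)$ for some extension $\kappa$ of $k$. Since $k$ is algebraically closed, the point of Lemma~\ref{lem:example-W} still has degree $2h^2$ over this field.

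By Lemma~\ref{lem:lift}, the equations of $W_2$ have an isolated solution of degree at least $2h^2$ over $K'$. As in Lemma~\ref{lem:bezout}, it is their only solution. Since $K$ was arbitrary, its degree does not drop when $K$ is replaced by its algebraic closure. This proves condition (ii).

The conditions of Definition~\ref{def:admissible} concern the components, dimensions and degrees of finitely many varieties, which vary in families of finite type over $\cS_\Z$. They therefore define a constructible subset of $\cS_\Z$. We have shown that its complement has dimension less than $r(h+1)$ in every fibre. The same is true of the image of this complement in the space of tuples $\boldsymbol g$. That image thus has $O_{r,h}(q^{r(h+1)-1})$ points over $\F_q$, and so does the locus $\deg g_r<h$. Every other tuple lies in $\cA_h$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

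We return to $k=\overline{\F}_q$, and first identify the component which gives the main term.

\begin{proposition}\label{prop:unique}
Under the hypotheses of Theorem~\ref{thm a}, put $n=\lfloor d/r\rfloor+1$. Every cyclic subvariety of $V_a$ has dimension at most $d-n$. Exactly one has dimension $d-n$, and it is stable under $\sigma$ and $\Fr$.
\end{proposition}
\begin{proof}
Choose $b$ with $(\boldsymbol g,b)$ admissible. Then \eqref{eq:stable} holds. Since $r\nmid d$, the first assertion follows from Proposition~\ref{prop:dimension}.

Write $d=r(n-1)+s=m_n$, with $2\leq s\leq r-1$. We have $n\geq r+1\geq4$. The integer $e=\gcd(d,r)$ divides both $r$ and $s$, so $e\leq s$ and $e\leq r/2$.

Let $Y\subseteq\Aff^d$ be defined by the $n$ equations $\Theta=a(t)\prod_ig_r(x_i)$. By \eqref{eq:factor}, its intersection with $x_d=b$ is $W_n$. Let $Z$ be a component of $Y$ which contains $Z_n$. By Proposition~\ref{prop:induction} and Lemma~\ref{lem:lift}, the component $Z$ is $J$-full for every $J\in\cJ_n$, and $J^*$ is also a cobasis of $Z$. By Lemma~\ref{lem:bezout}, no coordinate is constant on $Z$, so $Z$ meets $V_a$. The same lemma gives the following.
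\begin{equation}\label{eq:unique}
 \text{If an irreducible closed $Z'\subseteq Y$ has a cobasis in $\cJ_n$, then $Z'=Z$.}
\end{equation}
In particular $\Fr Z=Z$.

Let $C\subseteq\Z/d\Z$ be the class of $1$ modulo $e$. We claim that $Z'=Z$ whenever $Z'\subseteq Y$ is irreducible and closed of codimension $n$ in $\Aff^d$, the function $\delta_{Z'}$ is invariant under translation by $r$, and $\delta_{Z'}(C)\geq2$. To see this, apply Lemma~\ref{lem:progressions} with
\[
 (w_1,\ldots,w_e)=(1,2,\ldots,e-1,0),
\]
or with $w_1=1$ if $e=1$. All the $w_l$ lie between $0$ and $s-1$, and $n_1\geq2$. The resulting cobasis therefore belongs to $\cJ_n$, and the claim follows from \eqref{eq:unique}.

If $Z'$ is the closure of a cyclic subvariety of $V_a$ of dimension $d-n$, then the $e$ residue classes have the same rank. Hence $\delta_{Z'}(C)\geq n/e\geq2$, and $Z'=Z$ by the claim.

It remains to show that $\sigma Z=Z$. Modulo $d$, we have
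\[
 J^*+r=\{1,\ r+1,\ \ldots,\ r(n-1)+1\}\in\cJ_n.
\]
This is a cobasis of $\sigma^{-r}Z$. So $\sigma^{-r}Z=Z$ by \eqref{eq:unique}, and $\delta_Z$ is invariant under translation by $r$. The same is then true for $Z'=\sigma^{-1}Z$, which satisfies $\delta_{Z'}(C)=\delta_Z(C-1)$. The member of $\cJ_n$ with $o_j=0$ for all $j\geq3$ is a cobasis of $Z$, and it has at least $n-2\geq2$ elements in $C-1$. The claim now gives $\sigma^{-1}Z=Z$. Thus $Z\cap V_a$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm a}]
The size of $\cA_h$ is given by Proposition~\ref{prop:generic}. Proposition~\ref{prop:unique} and Lemma~\ref{lem:count}(ii) give
\[
 N_m(V_a)=q^{m(d-n)}+O\bigl(q^{m(d-n-1/2)}\bigr).
\]
By Lemma~\ref{lem:amplify},
\[
 |N_1(V_a)-q^{d-n}|\leq(\beta(V_a)+1)\,q^{d-n-1/2}.
\]
Since $r\geq3$ and $d\geq9$, we have $d/2\leq d-n-1/2$. Lemma~\ref{lem:trace} and \eqref{eq:betti} therefore yield
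\[
 |d\,\pi_{\phi,a}(d)-q^{d-n}|\leq(\beta(V_a)+3)\,q^{d-n-1/2}\leq(3hd)^{4d}q^{d-n-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm b}]
For (i), we may assume that $\deg a\leq d/r$, since otherwise there are no primes to count. Proposition~\ref{prop:dimension} and Lemma~\ref{lem:count}(i) give $N_m(V_a)=O(q^{m(1-1/r)d})$. The bound follows from Lemma~\ref{lem:amplify}, Lemma~\ref{lem:trace} and \eqref{eq:betti}.

For (ii), let $\widetilde V$ be the variety of pairs $(x,f)$, where $x\in\Aff^d$ and $f$ is a polynomial in $t$ with $\deg(Df^2)\leq d$, such that
\[
 \prod_ig_2(x_i)\neq0\quad\text{and}\quad\Theta^2-4\prod_i\det M(x_i)=D(t)f^2.
\]
Let $\sigma$ act trivially on $f$. By \eqref{eq:frobenius}, the number of primes to be counted is at most $N_1(\widetilde V)$.

The polynomials $Df^2$ form a closed cone, since $[f]\mapsto[Df^2]$ is a morphism of projective spaces. So the image $V$ of $\widetilde V$ in $\Aff^d$ is locally closed, and $\Theta^2-4\prod_i\det M(x_i)$ lies in this cone on the closure of $V$ in $(\PP^1)^d$. At a point of the closure with a coordinate equal to a root of $g_2$, one of the determinants vanishes, and so $\Theta^2=Df^2$. Since $D$ is not a square in $k[t]$, we get $\Theta=0$.

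Proposition~\ref{prop:dimension} therefore applies to the cyclic subvarieties of $V$. Lemma~\ref{lem:count}(i) gives
\[
 N_m(\widetilde V)\leq2N_m(V)=O(q^{md/2}).
\]
Finally, \eqref{eq:katz} applies to $\widetilde V$ with $N\leq2d+1$, $R\leq d+2$ and $\Delta\leq2hd$. It gives $\beta(\widetilde V)+1\leq(3hd)^{8d}$, and Lemma~\ref{lem:amplify} completes the proof.
\end{proof}

\end{document}
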